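\documentclass[10pt]{article}
\usepackage{amsmath,amsfonts,amsthm}

\newtheorem{Theorem}{Theorem}
\newtheorem{Lemma}{Lemma}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\eps}{\varepsilon}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}

\title{\bf A Short Proof of Continuous Dependence for Backward Parabolic
Operators with Log-Lipschitz Coefficients}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of the continuous dependence theorem of Del Santo and
Prizzi for backward parabolic operators with coefficients Log-Lipschitz in
time. One quadratic form replaces the Littlewood--Paley analysis, and no
regularity of the coefficients in the space variables is needed.

\vskip 0.3cm\noindent{\bf Keywords}: backward parabolic operator, conditional
stability, Log-Lipschitz coefficients, cone condition.

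\vskip 0.3cm\noindent{\bf 2020 MSC}: 35K10, 35B30, 35R25.
\end{abstract}

\section{Introduction}

The subject of this note is the stability of the Cauchy problem, with data on
$\{t=0\}$, for the backward parabolic operator
\begin{equation}\label{P}
P=\partial_t+\sum_{i,j}\partial_{x_i}(a_{i,j}(t,x)\partial_{x_j})
+\sum_j b_j(t,x)\partial_{x_j}+c(t,x),
\end{equation}
where $(t,x)\in[0,T]\times\R^n$. Solutions are taken in the space
$$
{\mathcal E}:=C^0([0,T],L^2(\R^n))\cap C^0([0,T[,H^1(\R^n))
\cap C^1([0,T[,L^2(\R^n)).
$$

The problem is ill-posed, so, following John \cite{J}, one asks for continuous
dependence only among solutions that obey an a priori bound. When the
$a_{i,j}$ are Lipschitz continuous in $t$ the theory is classical. Uniqueness
is due to Lions and Malgrange \cite{LM}. H\"older dependence on the data was
obtained by Agmon and Nirenberg \cite{AN} through logarithmic convexity, and by
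Glagoleva \cite{G} (for time independent coefficients) and Hurd \cite{H}
through energy estimates.

Del Santo and Prizzi showed in \cite{DP1} that uniqueness survives for every
Osgood modulus of continuity in $t$. In \cite{DP2} they showed by an example
that H\"older dependence fails already for the Log-Lipschitz modulus
$\mu(s)=s(1+|\log s|)$. Their main theorem is the following substitute for it.

\bigskip

{\it Let the $a_{i,j}$ be Log-Lipschitz in $t$, and let $0<T'<T$ and $D>0$.
With suitable constants $\rho,M,N>0$ and $\delta\in\,]0,1[$, the inequality
$$
\sup_{t\in[0,T']}\|u(t)\|_{L^2}\le M e^{-N|\log\|u(0)\|_{L^2}|^\delta}
$$
holds for all $u\in{\mathcal E}$ such that $Pu=0$, $\|u(0)\|_{L^2}\le\rho$ and
$\sup_{[0,T]}\|u(t)\|_{L^2}\le D$.}

\bigskip

In \cite{DP2} all the coefficients are $C^2_b$ in $x$. The solution is cut into
Littlewood--Paley blocks, the coefficients are mollified in time at a different
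scale for each block, and the commutators are summed by Schur's test. This
gives an energy estimate with loss of derivatives on a short time interval, and
then a local stability result, which is iterated. Del Santo, J\"ah and Prizzi
\cite{DJP} lowered $C^2_b$ to Lipschitz regularity, and measured the data in a
negative Sobolev norm, by adding to this scheme Bony's paraproduct and a
theorem of Coifman and Meyer. The later papers \cite{CDP2,DP3} keep the
Lipschitz assumption in $x$. For coefficients independent of $x$ one can work
with the Fourier transform, and \cite{CDP1} treats all Osgood moduli in this
way.

Here we prove the theorem using only the Lax--Milgram lemma and elementary
inequalities. There is no frequency decomposition, commutator estimate,
elliptic regularity or iteration. The coefficients need only be bounded and
measurable in $x$; to our knowledge the result is new in this generality.

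Write the equation as $u'=A(t)u+f$, where $A(t)$ is symmetric and positive and
$f$ collects the lower order terms. For a small increasing function $\eps(t)$
we consider
$$
S(t):=\int_t^{t+\eps(t)}A(r)\,dr,\qquad
Q(t):=\la u,(S-I)(S+I)^{-1}u\ra .
$$
The form $Q$ counts positively the part of $u$ on which the averaged operator
$S/\eps$ exceeds $1/\eps$, and negatively the rest. It satisfies
$|Q|\le\|u\|_{L^2}^2$. One differentiation shows that $Q'\ge2Q/\eps$, with a
coercive remainder, when $\eps'$ is a large multiple of $\mu(\eps)$. The
theorem follows by integration.

Several ingredients are borrowed. Averaging the coefficients over a time scale
tied to the frequency goes back to Colombini, De Giorgi and Spagnolo \cite{CDS}
and to Colombini and Lerner \cite{CL}; here only one scale is used at each
time. Weights defined by a differential equation involving the modulus of
continuity appear in Tarama \cite{T} and in \cite{DP1,DP2}, and the final
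choice of the large parameter is made in the same spirit as in \cite{DP2}.
Differential inequalities for indefinite quadratic forms are known as cone
conditions in the theory of inertial manifolds \cite{MS,KZ}. The sign of $Q$
plays the role that the size of the quotient $\la Au,u\ra/\|u\|_{L^2}^2$ has in
logarithmic convexity arguments \cite{AN,K}. What we add is the choice of $S$
and $Q$. No result of these papers is used in the proofs.

Section 2 contains the hypotheses, the weight and the statements. In Section 3
we prove a weighted energy estimate, and in Section 4 we deduce continuous
dependence from it. The Appendix, on which nothing else depends, extends the
argument to Osgood moduli.

\section{Results}

\subsection{Notations}

Let $\mu(s):=s(1-\log s)$ for $s\in\,]0,1]$, and $\mu(0):=0$. This function is
continuous and increasing, and $\mu(s)\ge s$. The coefficients of (\ref{P}) are
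real and measurable, and we assume that there are constants $k\in\,]0,1]$ and
$A_{LL},B,C\ge0$ such that, for $t,s\in[0,T]$ and $x,\xi\in\R^n$,
\begin{itemize}
\item $a_{i,j}=a_{j,i}$ and
$k|\xi|^2\le\sum_{i,j}a_{i,j}(t,x)\xi_i\xi_j\le k^{-1}|\xi|^2$;
\item $|a_{i,j}(t,x)-a_{i,j}(s,x)|\le A_{LL}\,\mu(|t-s|)$ if $|t-s|\le1$;
\item $|b_j(t,x)|\le B$ and $|c(t,x)|\le C$.
\end{itemize}
These are the hypotheses of \cite{DP2} with all conditions on $x$-derivatives
removed. We fix
\begin{equation}\label{const}
L:=nA_{LL}+\sqrt n\,B+C+1,\qquad
\lambda:=\frac{2L^2+4L+5}{k},\qquad \delta:=e^{-\lambda T}.
\end{equation}

We use the norm $\|v\|_{H^1}^2=\|v\|_{L^2}^2+\|\nabla v\|_{L^2}^2$. The bracket
$\la\cdot,\cdot\ra$ denotes the scalar product of $L^2$ and its extension to
$H^{-1}\times H^1$, and $I$ is the inclusion of $H^1$ in $H^{-1}$. A prime
denotes differentiation in $t$. Complex valued $u$, $b_j$, $c$ are covered as
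well, if every bracket is replaced by its real part.

Define $A(t):H^1\to H^{-1}$ by
$$
\la A(t)v,w\ra:=\sum_{i,j}\la a_{i,j}(t,\cdot)\partial_{x_j}v,\partial_{x_i}w\ra
+\la v,w\ra
$$
for $t\le T$, and put $A(t):=A(T)$ for $t>T$. These operators are symmetric,
and for $t,s\ge0$ with $|t-s|\le1$ we have
\begin{gather}
k\|v\|_{H^1}^2\le\la A(t)v,v\ra\le k^{-1}\|v\|_{H^1}^2,\label{A1}\\
\|A(t)-A(s)\|_{{\mathcal L}(H^1,H^{-1})}\le L\,\mu(|t-s|).\label{A2}
\end{gather}
If $u\in{\mathcal E}$ solves $Pu=0$ and
$f:=-\sum_jb_j\partial_{x_j}u-(c+1)u$, then for almost every $t$
\begin{equation}\label{eq}
u'=Au+f\quad\text{in }H^{-1},\qquad \|f\|_{L^2}\le L\|u\|_{H^1}.
\end{equation}

\subsection{Weight function}

Choose $R_0>1$, depending only on $\lambda$ and $T$, so that
$eR_0^{-\delta}\le1$ and $\lambda\mu(eR_0^{-\delta})\le1$. For $R\ge R_0$ and
$t\in[0,T]$ let
$$
\eps(t):=\exp(1-e^{-\lambda t}\log R),\qquad
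\Phi(t):=\int_0^t\frac{dr}{\eps(r)}.
$$
The function $\eps$ increases from $e/R$ to $eR^{-\delta}$, and
$\eps'/\eps=\lambda(1-\log\eps)$. Hence
\begin{gather}
0<\eps\le1,\qquad \eps'=\lambda\,\mu(\eps)\le1,\label{ode}\\
R^\delta/e\le\Phi'=1/\eps\le R.\label{range}
\end{gather}

\subsection{Main results}

\begin{Theorem}\label{t1}
Let $u\in{\mathcal E}$ solve $Pu=0$. For all $R\ge R_0$ and $s\in[0,T]$,
\begin{equation}\label{energy}
2\int_0^s\mu(\eps(t))\,e^{-2\Phi(t)}\|u(t)\|_{H^1}^2\,dt
\le\|u(0)\|_{L^2}^2+e^{-2\Phi(s)}\|u(s)\|_{L^2}^2 .
\end{equation}
\end{Theorem}

In the next two statements $\rho:=e^{-2TR_0}$, the exponent
$\delta\in\,]0,1[$ is given by (\ref{const}), and the right hand sides are read
as $0$ if $u(0)=0$.

\begin{Theorem}\label{t2}
Let $0<\bar\sigma<\sigma\le T$. There are $\bar M,N>0$, depending only on
$\lambda$, $T$ and $\sigma-\bar\sigma$, such that every solution
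$u\in{\mathcal E}$ of $Pu=0$ with $\|u(0)\|_{L^2}\le\rho$ satisfies
\begin{equation}\label{local}
\sup_{t\in[0,\bar\sigma]}\|u(t)\|_{L^2}
\le\bar M(1+\|u(\sigma)\|_{L^2})\,e^{-N|\log\|u(0)\|_{L^2}|^\delta}.
\end{equation}
\end{Theorem}

\begin{Theorem}\label{t3}
Let $0<T'<T$ and $D>0$. There are $M,N>0$, depending only on $\lambda$, $T$,
$T'$ and $D$, such that every solution $u\in{\mathcal E}$ of $Pu=0$ with
$\|u(0)\|_{L^2}\le\rho$ and $\|u(T)\|_{L^2}\le D$ satisfies
$$
\sup_{t\in[0,T']}\|u(t)\|_{L^2}\le M e^{-N|\log\|u(0)\|_{L^2}|^\delta}.
$$
\end{Theorem}

Since $\lambda$ depends only on $A_{LL}$, $B$, $C$, $k$ and the dimension,
Theorem \ref{t3} contains the main theorem of \cite{DP2}. Theorem \ref{t2}
contains the local result of that paper, with no smallness condition on
$\sigma$. Theorem \ref{t1} takes the place of the auxiliary energy estimate of
\cite{DP2}, a different inequality which we neither use nor reprove.

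\section{Proof of Theorem \ref{t1}}

\subsection{Preliminaries}

By (\ref{A2}) the map $t\mapsto A(t)$ is continuous in
${\mathcal L}(H^1,H^{-1})$. Therefore the symmetric operators
$$
S(t):=\int_t^{t+\eps(t)}A(r)\,dr,\qquad t\in[0,T],
$$
form a $C^1$ family in that space, with
$$
S'(t)=\eps'A(t+\eps)+\big(A(t+\eps)-A(t)\big).
$$
From (\ref{A1}) and (\ref{A2}) we get, for all $z\in H^1$,
\begin{gather}
\eps^{-1}\la Sz,z\ra\ge k\|z\|_{H^1}^2,\qquad
\la S'z,z\ra\ge\big(k\eps'-L\mu(\eps)\big)\|z\|_{H^1}^2,\label{S1}\\
\|A-\eps^{-1}S\|_{{\mathcal L}(H^1,H^{-1})}\le L\mu(\eps).\label{S2}
\end{gather}

By the Lax--Milgram lemma $I+S(t):H^1\to H^{-1}$ is an isomorphism. Its inverse
is $C^1$ in $t$, because inversion of bounded operators is a smooth map. On
$[0,T[$ we define
$$
v:=(I+S)^{-1}u,\qquad w:=u-2v,\qquad Q:=\la u,w\ra .
$$
Then $v\in C^1([0,T[,H^1)$, $w\in C^0([0,T[,H^1)$ and $Q\in C^1([0,T[)$. Since
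$$
\|u\|_{L^2}^2-\|w\|_{L^2}^2=4\la u-v,v\ra=4\la Sv,v\ra\ge0,
$$
the Cauchy--Schwarz inequality gives
\begin{equation}\label{Q}
|Q|\le\|u\|_{L^2}^2 .
\end{equation}

\subsection{An identity for $Q'$}

Differentiating $(I+S)v=u$ we find $(I+S)v'=u'-S'v$. By symmetry,
$$
\la u,v'\ra=\la(I+S)v',v\ra=\la u',v\ra-\la S'v,v\ra .
$$
As $Q=\|u\|_{L^2}^2-2\la u,v\ra$, it follows that
\begin{equation}\label{dQ}
\tfrac12Q'=\la u',w\ra+\la S'v,v\ra .
\end{equation}
Next, $(I+S)w=(I+S)u-2u=Su-u$. Pairing this with $w$ gives
\begin{equation}\label{key}
\la Su,w\ra=Q+\|w\|_{L^2}^2+\la Sw,w\ra .
\end{equation}
We insert $u'=\eps^{-1}Su+(A-\eps^{-1}S)u+f$ in (\ref{dQ}) and use
(\ref{key}). For almost every $t$ we obtain
\begin{equation}\label{id}
\begin{aligned}
\tfrac12Q'-\eps^{-1}Q={}&\big[\eps^{-1}\la Sw,w\ra+\la S'v,v\ra\big]
+\big[\la(A-\eps^{-1}S)u,w\ra\big]\\
&+\big[\eps^{-1}\|w\|_{L^2}^2+\la f,w\ra\big].
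\end{aligned}
\end{equation}

\subsection{End of the proof}

Put $E:=\|v\|_{H^1}^2+\|w\|_{H^1}^2$. Since $u=w+2v$, we have
$\|u\|_{H^1}^2\le5E$. We bound the three square brackets in (\ref{id}) from
below. By (\ref{S1}) and (\ref{ode}), in particular because $\eps'\le1$,
$$
\eps^{-1}\la Sw,w\ra+\la S'v,v\ra\ge\big(k\eps'-L\mu(\eps)\big)E
=(k\lambda-L)\,\mu(\eps)E .
$$
By (\ref{S2}),
$$
\la(A-\eps^{-1}S)u,w\ra\ge-L\mu(\eps)\|u\|_{H^1}\|w\|_{H^1}
\ge-3L\,\mu(\eps)E .
$$
Completing the square, and using (\ref{eq}) and $\eps\le\mu(\eps)$,
$$
\eps^{-1}\|w\|_{L^2}^2+\la f,w\ra\ge-\frac\eps4\|f\|_{L^2}^2
\ge-2L^2\mu(\eps)E .
$$
By (\ref{const}) we have $k\lambda-4L-2L^2=5$, so the three bounds add up to
$5\mu(\eps)E\ge\mu(\eps)\|u\|_{H^1}^2$. Thus, almost everywhere,
$$
(e^{-2\Phi}Q)'=2e^{-2\Phi}\big(\tfrac12Q'-\eps^{-1}Q\big)
\ge2\mu(\eps)\,e^{-2\Phi}\|u\|_{H^1}^2 .
$$
Integration over $[0,s]$ and (\ref{Q}) give (\ref{energy}) for $s<T$. The case
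$s=T$ follows by monotone convergence, since $u\in C^0([0,T],L^2)$. \qed

\section{Proofs of Theorems \ref{t2} and \ref{t3}}

We first turn (\ref{energy}) into a bound at a fixed time.

\begin{Lemma}\label{l1}
Let $u\in{\mathcal E}$ solve $Pu=0$. For $R\ge R_0$ and $0\le t<s\le T$,
$$
\eps(t)e^{-2\Phi(t)}\|u(t)\|_{L^2}^2
\le\lambda\big(\|u(0)\|_{L^2}^2+e^{-2\Phi(s)}\|u(s)\|_{L^2}^2\big).
$$
\end{Lemma}

\begin{proof}
We have $(\eps e^{-2\Phi})'=(\eps'-2)e^{-2\Phi}<0$. So, by (\ref{A1}) and
(\ref{eq}), almost everywhere
$$
\big(\eps e^{-2\Phi}\|u\|_{L^2}^2\big)'\le2\eps e^{-2\Phi}\la Au+f,u\ra
\le2(k^{-1}+L)\,\mu(\eps)\,e^{-2\Phi}\|u\|_{H^1}^2 .
$$
Integrate over $[0,t]$, apply (\ref{energy}), and note that
$\eps(0)+k^{-1}+L\le\lambda$.
\end{proof}

We now prove Theorem \ref{t2}. Set $\kappa:=(\sigma-\bar\sigma)/e$ and let
$t\in[0,\bar\sigma]$. By (\ref{range}) we have $1/\eps(t)\le R$,
$\Phi(t)\le TR$ and $\Phi(\sigma)-\Phi(t)\ge\kappa R^\delta$. Lemma \ref{l1}
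with $s=\sigma$ then gives, for every $R\ge R_0$,
\begin{equation}\label{two}
\|u(t)\|_{L^2}\le\sqrt{\lambda R}\,\Big(e^{TR}\|u(0)\|_{L^2}
+e^{-\kappa R^\delta}\|u(\sigma)\|_{L^2}\Big).
\end{equation}
If $u(0)=0$, we let $R\to+\infty$ and find $u(t)=0$. If
$0<\|u(0)\|_{L^2}\le\rho$, we take
$$
R:=\frac{|\log\|u(0)\|_{L^2}|}{2T}\ge R_0 .
$$
Then $e^{TR}\|u(0)\|_{L^2}=e^{-TR}\le e^{-\kappa R^\delta}$, because
$\kappa\le T$ and $R\ge1$. Hence (\ref{two}) yields
$$
\|u(t)\|_{L^2}\le\sqrt{\lambda R}\,e^{-\kappa R^\delta}
(1+\|u(\sigma)\|_{L^2}),
$$
and (\ref{local}) holds with
$$
\bar M:=\sup_{r\ge1}\sqrt{\lambda r}\,e^{-\kappa r^\delta/2}<+\infty,\qquad
N:=\frac{\kappa}{2(2T)^\delta}.
$$

Theorem \ref{t3} is the case $\bar\sigma=T'$, $\sigma=T$, with
$M:=\bar M(1+D)$. \qed

\section*{Appendix}

The proofs of Theorem \ref{t1} and Lemma \ref{l1} use (\ref{ode}), but not the
formulas for $\mu$ and $\eps$. In the hypotheses of Section 2.1, let now $\mu$
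be any continuous increasing function on $[0,1]$ with $\mu(0)=0$,
$\mu(s)\ge s$ and $\int_0^1ds/\mu(s)=+\infty$. Every concave Osgood modulus,
normalized by $\mu(1)=1$, is of this kind.

\begin{Theorem}\label{t4}
Let $\eta\in\,]0,1]$ satisfy $\lambda\mu(\eta)\le1$. There is $C_\eta>0$,
depending only on $\eta$, $\mu$, $\lambda$ and $T$, such that for every
solution $u\in{\mathcal E}$ of $Pu=0$ and every $t\in[0,T[$
$$
\|u(t)\|_{L^2}^2\le C_\eta\|u(0)\|_{L^2}^2
+\frac\lambda\eta\,e^{-(T-t)/\eta}\|u(T)\|_{L^2}^2 .
$$
\end{Theorem}

\begin{proof}
By the Osgood condition, the relation
$\int_{\eps(t)}^\eta dr/\mu(r)=\lambda(T-t)$ defines a $C^1$ function
$\eps:[0,T]\to\,]0,\eta]$. It satisfies (\ref{ode}) and $\eps(T)=\eta$, so
Lemma \ref{l1} holds for this $\eps$ and the corresponding $\Phi$. Since
$(\eps e^{-\Phi})'=(\eps'-1)e^{-\Phi}\le0$, we have
$$
\eps(t)e^{-2\Phi(t)}\ge\eta\,e^{-\Phi(T)-\Phi(t)} .
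$$
Moreover $\Phi(T)-\Phi(t)\ge(T-t)/\eta$. Lemma \ref{l1} with $s=T$ now gives
the claim, with $C_\eta:=\lambda\eta^{-1}e^{2\Phi(T)}$.
\end{proof}

The coefficient of $\|u(T)\|_{L^2}^2$ tends to $0$ with $\eta$, uniformly for
$t\le T'<T$. Choosing first $\eta$ and then $\|u(0)\|_{L^2}$ small, we obtain
continuous dependence on $[0,T']$ among the solutions with
$\|u(T)\|_{L^2}\le D$, and in particular uniqueness in ${\mathcal E}$. The
$L^2$ stability proved in \cite{CDP1} thus extends to coefficients that depend
measurably on $x$.

\end{document}
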